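\documentclass[aps,prd,eqsecnum,nofootinbib,onecolumn,a4paper]{revtex4-1}

\usepackage{amsmath,amsfonts,amssymb}
\allowdisplaybreaks

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pit}{\tilde{\pi}}
\newcommand{\gE}{\gamma_\mathrm{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Ambiguity-free fourth post-Newtonian ADM Hamiltonian\\
for any number of spinless compact bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conservative fourth post-Newtonian (4PN) Hamiltonian of the Arnowitt-Deser-Misner formalism,
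known so far for two point masses, is extended to an arbitrary number $N$ of them.
The published conservative $N$-body dynamics is complete only through 2PN order.
Two steps of the binary calculation by Jaranowski and Sch\"afer were tied to $N=2$:
an infrared ambiguity parameter had to be taken from self-force theory,
and the ultraviolet poles were found to be removable only after explicit two-center integration.
Both restrictions are lifted.
The infrared pole of the near zone and the far-zone contribution are computed in $d$ space dimensions in the same gauge.
Their sum is the tail interaction plus a local term whose coefficient is $-469/512$ for every $N$.
For binaries this corresponds to $C=-1681/1536$, here obtained without self-force input.
The ultraviolet poles are shown to be combinations of fifteen worldline operators
which are linearly independent already for two bodies.
This yields an explicit canonical transformation removing them for all $N$.
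The local part of the Hamiltonian is given by definite spatial integrals containing no free parameter.
\end{abstract}

\maketitle

\section{Introduction}

The relativistic problem of motion was posed from the start for many bodies.
The first post-Newtonian (1PN) equations of Einstein, Infeld, and Hoffmann \cite{EIH38} hold for any number $N$ of masses,
and their many-body terms matter for the secular evolution of triples and clusters \cite{Will14}.
The next order took much longer.
Integral expressions for the 2PN interaction were given in Refs.\ \cite{OOKH74,DS85,Chu09},
and the three-body Hamiltonian in Ref.\ \cite{S87}.
Only in 2026 did Heinze, Sch\"afer, and Br\"ugmann obtain the four-body term,
first up to one integral \cite{HSB1} and then in closed form \cite{HSB2}
(see \cite{HYN26} for harmonic coordinates).
Beyond 2PN order, the terms linear in $G$ \cite{LSB08}, contributions of order $G^2$ \cite{LPSW21,JonesSolon},
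and the 2.5PN and 3.5PN radiation reaction \cite{JS97} are available.
Reference \cite{HSB2} names the conservative 3PN Hamiltonian as the next open case.

Much more is known for binaries.
In the canonical formalism of Arnowitt, Deser, and Misner (ADM) \cite{ADM62}
the 3PN Hamiltonian was completed by dimensional regularization \cite{DJS01}.
Jaranowski and Sch\"afer \cite{JS15}, hereafter JS, computed the local 4PN Hamiltonian up to one infrared (IR) ambiguity parameter $C$.
Damour, Jaranowski, and Sch\"afer \cite{DJS14} added the nonlocal tail interaction of Ref.\ \cite{BD88}
and fixed $C=-1681/1536$ by comparison with a self-force result for circular orbits \cite{BD13}.
Derivations without such input followed in harmonic coordinates \cite{BBBFM17,MBBF18}
and in effective field theory \cite{PR17,FPRS19,BMMS20},
but to our knowledge not in the ADM formalism (see the review \cite{SJ24}).
Binary calculations have since advanced to 5PN \cite{BDG19,BMMS22,PR26} and 6PN \cite{Fang26} orders.

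The Hamiltonian \emph{density} of JS is derived without using $N=2$.
It does not by itself define an $N$-body dynamics, because its integral diverges both at infinity and at the particles.
At infinity, it was established only for two bodies that the ambiguity consists of a single term,
and the coefficient of that term came from binary data.
At the particles, a canonical transformation removing the ultraviolet (UV) poles was found by inspecting the integrated two-body result.
For $N>2$ the poles can couple up to four bodies.

In this paper we solve both problems and obtain the conservative Hamiltonian through 4PN order for every $N$,
Eq.\ \eqref{final} below.
The improvement lies in the number of bodies and in the elimination of the ambiguity parameter;
we do not raise the PN order for binaries.
As in the first treatments of the 2PN problem, the local part is expressed through definite integrals,
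which we do not evaluate in closed form for $N>2$.
We work within formal PN perturbation theory and take two inputs from the literature:
the Routhian and Hamiltonian densities of JS, and the two-body UV poles \cite{DJS01,JS15}.
They are stated in Secs.\ \ref{sec:adm} and \ref{sec:twobody}.

Several of our tools are borrowed.
The cancellation of near-zone IR poles against far-zone poles is the mechanism of Refs.\ \cite{GLPR16,PR17,BBBFM17,MBBF18,FPRS19}.
The far-zone term was computed in harmonic gauge in Refs.\ \cite{FS13,GLPR16}.
The description of UV poles by worldline operators is due to Goldberger and Rothstein \cite{GR06}.
What we add is the evaluation of both IR contributions in the ADM gauge for arbitrary $N$,
and a classification of the counterterms in this noncovariant gauge which reduces the $N$-body poles to the two-body ones.

Section II collects the required parts of the formalism.
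Section III separates the near and far zones, whose contributions are treated in Secs.\ IV and V.
Section VI removes the UV poles.
The total Hamiltonian is assembled in Sec.\ VII and checked in Sec.\ VIII.
Two appendices contain the angular and radial integrals.

Our notation is as follows.
Space has $d=3+\ve$ dimensions, and the gravitational constant is $G_d=G\ell_0^{\ve}$ with an arbitrary length $\ell_0$.
We set $c=1$, and $16\pi G_d=1$ wherever $G$ is not shown.
The bodies $a,b=1,\ldots,N$ have masses $m_a$, distinct positions $\x_a$, and momenta $\p_a$.
We write $r=|\x|$, $\n=\x/r$, $r_a=|\x-\x_a|$, $\x_a-\x_b=r_{ab}\n_{ab}$, $\delta=\delta(\x)$, and $\delta_a=\delta(\x-\x_a)$.
A dot between two tensors denotes full contraction, and angular brackets on indices the symmetric trace-free part.
Further,
\be
M:=\sum_a m_a,\qquad I_{ij}:=\sum_a m_a x_a^{\langle i}x_a^{j\rangle},\qquad
F:=\frac25G^2M\,\dddot I\cdot\dddot I .
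\ee
The Green function $\cG:=\kappa r^{2-d}$, with $\kappa:=\Gamma(d/2-1)/(4\pi^{d/2})$, obeys $\Delta\cG=-\delta$.
The sign $\simeq$ between 4PN terms means equality up to total time derivatives
and terms that vanish by the $d$-dimensional Newtonian equations of motion.
Such terms only redefine the phase-space variables \cite{DS91,DJS14}.

\section{The ADM formalism for $N$ bodies in $d$ space dimensions}
\label{sec:adm}

With lapse $\alpha$, shift $\beta^i$, and constraint densities $\mathcal H$, $\mathcal H_i$,
the Lagrangian of particles and field is
\be
\label{lagr}
L=\sum_a\p_a\cdot\dot\x_a+\int\md^dx\,\big(\pi^{ij}\dot\gamma_{ij}-\alpha\mathcal H+\beta^i\mathcal H_i\big)
-(\text{surface term}).
\ee
The transverse-traceless (TT) gauge is
\be
\label{gauge}
\gamma_{ij}=\psi^{4/(d-2)}\delta_{ij}+h_{ij},\qquad h_{ii}=\partial_jh_{ij}=0,\qquad \pi^{ii}=0 .
\ee
Then $\pi^{ij}\dot\gamma_{ij}=\pi^{ij}\dot h_{ij}$, so $h$ is the only field whose time derivative occurs.
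We denote the TT projector by $\Lambda$.
Eliminating all other fields gives the Routhian $R=\sum_a\p_a\cdot\dot\x_a-L$.
Eliminating $h$ as well gives the matter Hamiltonian.

The 4PN-accurate Routhian is derived in Secs.\ III--V of JS.
The derivation uses only field equations and integrations by parts, so it holds for all $N$.
It is written in terms of instantaneous potentials, the lowest of which satisfy
\be
\Delta\phi=-\sum_am_a\delta_a,\quad
\partial_j\pit^{ij}=-\frac12\sum_ap_{ai}\delta_a,\quad
\Delta S_1=\sum_a\frac{\p_a^2}{m_a}\delta_a,\quad
\Delta S_2=\phi\sum_am_a\delta_a,
\ee
with $\pit^{ij}=2\partial_{\langle i}V_{j\rangle}$.
These are $\phi_{(2)}$, $\pit_{(3)}$, $S_{(4)1}$, and $S_{(4)2}$ of JS.
The terms of the Routhian density that we need explicitly are
\be
\label{routh}
\frac14(\partial_kh_{ij})^2-\frac14\dot h\cdot\dot h+\Big(\frac12S+B\Big)\cdot h
-\frac{d-2}{d-1}\phi\,\pit\cdot\dot h
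+\frac{\phi\,h\cdot\Delta h}{2(d-1)}-\frac{(d-3)\,\phi\,\dot h\cdot\dot h}{4(d-1)},
\ee
where
\be
\label{S}
S_{ij}=-\sum_a\frac{p_{ai}p_{aj}}{m_a}\delta_a-\frac{d-2}{2(d-1)}\partial_i\phi\,\partial_j\phi .
\ee
The tensor $B_{ij}$ consists of contact terms and of products of the types
$\partial V\partial V$, $\partial\phi\,\partial S_{1,2}$, and $\phi\,\partial\phi\,\partial\phi$.
The omitted terms that depend on $h$ are all of 4PN order.
They are either cubic in $h$ or carry more powers of momenta and potentials than their counterparts in \eqref{routh}.

Solving for $h$ by the formal near-zone series $\Delta^{-1}+\Delta^{-2}\partial_t^2+\cdots$,
and eliminating $\dot\x_a$ and $\dot\p_a$ with the lower-order equations of motion, one obtains
\be
\label{Hnear}
H^\mathrm{near}=\int\md^dx\,\mathfrak h,\qquad
\mathfrak h=\sum_am_a\delta_a+h_{(4)}+h_{(6)}+h^\textrm{near-zone}_{(8)}+h^\textrm{near-zone}_{(10)}
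+h^1_{(12)}+h^{2,1}_{(12)}+h^{2,2}_{(12)} .
\ee
The scalar densities on the right are those of JS, Eqs.\ (7.3), (7.4), (7.6), (7.12b), (8.8), and (8.9),
with all particle sums running from 1 to $N$.
The integral is defined by analytic continuation in $d$, at the particles and at infinity alike.
Spatial divergences of terms nonlinear in the fields then integrate to zero.
In particular the density $h^{2,3}_{(12)}$ of JS drops out.

\section{Separation of the near and far zones}

\subsection{The contributing regions}
\label{sec:regions}

The matter action is a sum of tree graphs with sources on the worldlines.
On each line of $h$ write $\mu^2$ for $\partial_t^2$, so that the propagator is proportional to $\Lambda/(k^2+\mu^2)$.
For real $\mu$ the graphs are Euclidean Feynman integrals over spatial momenta.
The retarded and advanced solutions correspond to $\mu=\mp i\omega+0$.
As in Ref.\ \cite{DJS14}, the conservative part is their half-sum.

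The PN expansion is thus an expansion in small masses $\mu$, to which the expansion by regions applies \cite{Smirnov90,BS98}.
Each loop momentum is declared hard ($k\sim1/r_{ab}$) or soft ($k\sim\mu$).
The integrand is expanded accordingly and integrated over all momenta in $d$ dimensions, and the results are added.
Integrals without a scale vanish.
The region in which all momenta are hard gives $H^\mathrm{near}$.

In any other region the hard parts shrink to the origin, where they act as multipole sources for a tree of soft lines.
Let $v$ be a typical velocity, so that $\mu r_{ab}\sim v$ and $GM\mu\sim v^3$.
With lengths measured in units of $1/\mu$, a source has size $Mv^\ell$.
Here $\ell$ is at least the spin of the source, because every vector index is supplied by a position or a momentum.
A soft tree with $n$ sources is of order
\be
M\,v^{3(n-1)+\ell_1+\cdots+\ell_n},
\ee
and the 4PN order is $Mv^{10}$.
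The tree has no scale unless it contains a line of $h$.
Cutting that line divides the sources into two groups.
A tensor field of total angular momentum 0 or 1 has no TT part, so $\sum\ell\ge2$ in each group.
There are three cases.

(i) For $n=2$ the integral is $\mu^{d-2}$ times a polynomial in time derivatives.
At $d=3$ it cancels in the half-sum; these terms are the 2.5PN and 3.5PN radiation reaction.

(ii) For $n\ge4$ the order is at least $Mv^{13}$, beyond our accuracy.

(iii) For $n=3$ the 4PN order is reached only if each group has spin 2 and $\sum\ell=2$.
The group with one source is then a time derivative of $I$.
The other group is either $M$ together with $I$ or one of its derivatives,
or a pair formed from the mass dipole $M_i$ and the momentum $\dot M_i$.
The second option gives products of $M_{\langle i}M_{j\rangle}$ and $I_{ij}$ with six time derivatives in total.
They are $\simeq0$ because $\ddot M_i\simeq0$.

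Hence, through 4PN order,
\be
\label{split}
H=H^\mathrm{near}+H^\mathrm{far},
\ee
where $H^\mathrm{far}$ is the soft contribution linear in $M$ and quadratic in $I$.
Among the potentials, only $\phi$ has a moment with $\ell=0$, and only $\phi$ and $V$ have spin-2 moments with $\ell=2$.
All vertices entering $H^\mathrm{far}$ are therefore displayed in \eqref{routh}.
None is lost by truncating the Routhian at 4PN order, since a cubic vertex carries at most two time derivatives.

\subsection{The quadrupolar sources}

The Newtonian force on body $a$ is $\frac{d-2}{2(d-1)}m_a\nabla\phi$.
Integration by parts gives
$\sum_am_ax_a^{\langle i}\partial^{j\rangle}\phi=\int\md^dx\,\partial_{\langle i}\phi\,\partial_{j\rangle}\phi$,
and hence the virial identity
\be
\label{virial}
\int\md^dx\,S_{\langle ij\rangle}=-\frac12\ddot I_{ij}.
\ee
The spin-2 part of the first moment of $-\frac12\sum_ap_{ai}\delta_a$ is $\frac14\dot I_{ij}\partial_j\delta$.
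The parts of the potentials that matter are thus
\be
\label{multi}
\phi=M\cG+\frac12I_{ij}\partial_i\partial_j\cG,\qquad \pit=\frac14(1-\Lambda)\,\dot I\,\delta .
\ee
The cross term of $M$ and $I$ in Eq.\ \eqref{S} is an extended source $J$.
By Appendix A the Fourier transform of its TT part is
\be
\label{J}
jMk^d\,\Lambda I,\qquad
j:=\frac{(d-2)\,b}{16(d-1)^2(d+1)},\qquad
b:=\frac{\Gamma(d/2-1)^2\,\Gamma(2-d/2)}{(4\pi)^{d/2}\,\Gamma(d-2)} .
\ee
Equations \eqref{virial}--\eqref{J} are the only information about the bodies used in Secs.\ IV and V.
They have the same form for every $N$.

As a function of the direction of $\kk$, the tensor $\Lambda I$ is a sum of spherical harmonics $P_L[I]$ of degrees $L=0,2,4$.
For trace-free $I$ and $I'$, the angular average of $P_L[I]\cdot P_{L'}[I']$ is $\delta_{LL'}w_L\,I\cdot I'$, where (Appendix A)
\be
\label{w}
w_0=\lambda^2,\quad
w_2=\frac{2(d+2)\lambda^2}{(d-2)(d+4)},\quad
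w_4=\frac{2\lambda^2}{(d+1)(d+4)},\quad
\lambda:=\sum_Lw_L=\frac{(d+1)(d-2)}{(d+2)(d-1)} .
\ee
We pass to position space with the standard formula
\be
\label{g}
\int\frac{\md^dk}{(2\pi)^d}\,e^{i\kk\cdot\x}\,\frac{P_L(\kk/k)}{k^z}=i^LP_L(\n)\,g_L(z)\,r^{z-d},\qquad
g_L(z):=\frac{\Gamma\big((L+d-z)/2\big)}{2^z\pi^{d/2}\,\Gamma\big((L+z)/2\big)} .
\ee
Note that $g_0(2)=\kappa$ and $g_L(z-2)=(L+d-z)(L+z-2)\,g_L(z)$.

\section{The infrared pole of the near-zone Hamiltonian}

\subsection{Finite part at spatial infinity}

In this section $h$ stands for the leading near-zone field $\Delta^{-1}\Lambda S$.
All potentials in $\mathfrak h$ fall off at least like $r^{2-d}$, except for $\Delta^{-1}h=\mathcal O(r^{4-d})$.
Counting derivatives, as in Secs.\ VIII B and VIII C of JS, one finds that the only terms not integrable at infinity
are $-\frac14\dot h\cdot\dot h$ with its 1PN correction, and
\begin{subequations}
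\label{slow}
\begin{align}
\mathfrak h_1&=\frac{\phi\,h\cdot\ddot h}{2(d-1)}-\frac{(d-3)\,\phi\,\dot h\cdot\dot h}{4(d-1)},
\\
\mathfrak h_2&=\Big(\frac{\phi\,\Delta h}{2(d-1)}+\frac{d-2}{d-1}\,\partial_t(\phi\,\pit)+B\Big)\cdot\Delta^{-1}\ddot h,
\\
\mathfrak h_3&=-\frac14\,\dot h\cdot\Delta^{-1}\dddot h .
\end{align}
\end{subequations}
Their sum is $h^{2,2}_{(12)}$ plus one term of $h^1_{(12)}$.
That term has a factor $d-3$, but here it multiplies a pole and must be kept.

At large $r$, a contribution descending from $n$ factors of $\cG$ is homogeneous of degree $-q-n\ve$ with integer $q$.
Its parity under $\x\to-\x$ is $(-1)^{q-n}$, since this rule is preserved by products, by $\partial_i$, and by $\Delta^{-1}$.
A pole requires $q=3$ and a nonzero angular average, so $n$ must be odd.
This excludes the terms with $n=2$, and in particular any pole of $\dot h\cdot\dot h$.
Terms with $n\ge4$ decay too fast.
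For $n=3$ the spin argument of Sec.\ \ref{sec:regions} leaves, up to terms $\simeq0$,
only those linear in $M$ and quadratic in $I$.
The tensor $B$ does not contribute to them.

Let $c(d)\,r^{-1-2\ve}$ be the corresponding term in the radial integrand of $H^\mathrm{near}$.
For an arbitrary constant length $s$ we define $H^{(s)}$ by
\be
\label{Hs}
H^\mathrm{near}=H^{(s)}+\frac{c(d)}{2\ve}\,s^{-2\ve}.
\ee
The last term is the integral of $c(d)\,r^{-1-2\ve}$ over $r>s$, so $H^{(s)}$ has no IR pole.
As far as infinity is concerned, $H^{(s)}$ is the ordinary Hadamard finite part:
one integrates over $r<R$, discards the positive powers of $R$ and the term $c(3)\ln(R/s)$, and lets $R\to\infty$.
We need $c(d)$ through first order in $\ve$.

\subsection{Computation of $c(d)$}

Equations \eqref{virial}--\eqref{g} give the relevant asymptotic fields: $\phi=\kappa Mr^{2-d}$ and
\begin{subequations}
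\begin{align}
h&=\sum_Li^LP_L\Big[\tfrac12\ddot I\,g_L(2)\,r^{2-d}-jMI\,g_L(2-d)\,r^{2-2d}\Big],
\\
\Delta^{-1}h&=-\sum_Li^LP_L\Big[\tfrac12\ddot I\,g_L(4)\,r^{4-d}-jMI\,g_L(4-d)\,r^{4-2d}\Big],
\\
\Delta h&=2\,\partial_t\pit=-\frac12\sum_Li^LP_L[\ddot I]\,g_L(0)\,r^{-d}.
\end{align}
\end{subequations}
The last line shows only the leading term, which is all that $\mathfrak h_2$ requires.
Introduce the ratios
\be
\eta_L:=\frac{g_L(2)}{\kappa},\qquad
\rho_L:=\frac{g_L(4-d)}{g_0(4-d)},\qquad
\sigma_L:=\frac{g_L(2-d)\,g_L(4)}{g_L(4-d)\,g_L(2)}=\frac{(L+2d-4)(L+2-d)}{(L+d-4)(L+2)} .
\ee
Explicitly, $\eta_0=\rho_0=1$ and
\be
\eta_2=\frac{d-2}{2},\quad \eta_4=\frac{d(d-2)}{8},\quad
\rho_2=\frac{2(d-2)}{4-d},\quad \rho_4=\frac{4(d-2)(d-1)}{(4-d)(6-d)} .
\ee
We insert these fields into \eqref{slow} and use $I^{(p)}\cdot I^{(6-p)}\simeq(-1)^{p+1}\dddot I\cdot\dddot I$,
together with $b\,g_0(4-d)=\kappa^2$ from Appendix A.
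The relevant part of the angular average of $\mathfrak h_i$ is then
$\simeq\kappa^3M\,\dddot I\cdot\dddot I\;t_i(d)\,r^{6-3d}$, with
\begin{subequations}
\label{t}
\begin{align}
t_1&=-\frac1{16}\sum_Lw_L\eta_L^2=-\frac{(d+1)(d-2)^2(d+4)}{512\,(d-1)^2},
\\
t_2&=-\frac18\sum_Lw_L\eta_L^2\,\frac{L(L+d-2)}{(L+2)(L+d-4)}
=-\frac{d(d+1)(d-2)^2(d+4)}{384\,(d-1)^2(d+2)},
\\
t_3&=-\frac{d-2}{128\,(d-1)^2(d+1)}\sum_Lw_L\,\eta_L\rho_L(1+\sigma_L).
\end{align}
\end{subequations}
The unit sphere has area $1/[(d-2)\kappa]$, so
\be
\label{c}
c(d)\simeq\frac{\kappa^2\,t(d)}{d-2}\,M\,\dddot I\cdot\dddot I,\qquad t:=t_1+t_2+t_3 .
\ee

Let a prime denote the derivative with respect to $d$ at $d=3$.
There $(w_0,w_2,w_4)=(28,40,2)/175$, $\lambda=2/5$, and $\lambda'/\lambda=11/20$.
The three factors $\eta_L\rho_L(1+\sigma_L)$ all equal 2, and their derivatives are $3$, $9/2$, and $8$.
The sum in $t_3$ therefore equals $4/5$ and has logarithmic derivative $11/20+2$.
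Its prefactor has logarithmic derivative $-1/4$.
Altogether, at $d=3$,
\be
(t_1,t_2,t_3)=-\frac{(35,\,28,\,1)}{2560},\qquad
\Big(\frac{t_1'}{t_1},\frac{t_2'}{t_2},\frac{t_3'}{t_3}\Big)=\Big(\frac{39}{28},\,\frac{641}{420},\,\frac{23}{10}\Big),
\ee
and
\be
\label{texp}
t(d)=-\frac1{40}\Big(1+\frac{5627}{3840}\,\ve\Big)+\mathcal O(\ve^2).
\ee
In our units $F=M\,\dddot I\cdot\dddot I/(640\pi^2)$, so $c(3)\simeq-F$ for every $N$.

\section{The far-zone Hamiltonian}

By Eq.\ \eqref{virial} the unperturbed soft field obeys
\be
(\Delta-\mu^2)\,h=-\tfrac12\Lambda\ddot I\,\delta .
\ee
Because the action is stationary, $H^\mathrm{far}$ is obtained by evaluating on this field
the terms of \eqref{routh} that are linear in $M$.
We use $\dot h\cdot\dot h\simeq-\mu^2h\cdot h$, move the time derivative in $\phi\,\pit\cdot\dot h$ onto $\pit$,
and insert \eqref{multi}.
The product $\cG\,\delta$ vanishes in $d$ dimensions.
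The three cubic vertices then combine into one term,
\be
\label{far1}
H^\mathrm{far}\simeq\frac M4\int\md^dx\,\cG\,h\cdot\big(\mu^2h-\Lambda\ddot I\,\delta\big)+\frac12\int\md^dx\,J\cdot h .
\ee

Write $h=\frac12\sum_Li^LP_L[\ddot I]f_L(r)$ and put $\bar f_L:=f_L-g_L(0)/(\mu^2r^d)$.
Completing the square changes the first integral only by an integral without a scale.
The first term of \eqref{far1} thus equals
\be
\label{far2}
\frac{M\,\ddot I\cdot\ddot I}{16(d-2)}\sum_Lw_L\,\mu^2\int_0^\infty\md r\,r\,\bar f_L^{\,2}.
\ee
Appendix B shows that
\be
\label{fbar}
\bar f_0=\cK_0,\qquad \bar f_2=-\cK_2,\qquad \bar f_4=\cK_4-\frac{g_4(-2)}{\mu^4r^{d+2}},\qquad
\cK_L:=\frac{(\mu/r)^{d/2-1}}{(2\pi)^{d/2}}\,K_{L+d/2-1}(\mu r),
\ee
where $K_\nu$ is the modified Bessel function.
It also shows that the cross term in $\bar f_4^{\,2}$ cancels the second integral in \eqref{far1} for all $d$.
Only the squares $\cK_L^2$ remain.
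With Eq.\ \eqref{KK} and $\mu^2\ddot I\cdot\ddot I\simeq-\dddot I\cdot\dddot I$ we get
\be
\label{far3}
H^\mathrm{far}\simeq\frac{\Gamma(2-d/2)^2\,E(d)}{8\,(4\pi)^d\,(d-2)\,\ve}\,M\,\dddot I\cdot\mu^{2\ve}\dddot I,\qquad
E(d):=\sum_Lw_L\prod_{m=1}^L\frac{m}{m+\ve} .
\ee
At $d=3$ one has $E=2/5$ and
\be
\label{Eexp}
\frac{E'}{E}=\frac{11}{20}-\frac47\cdot\frac32-\frac1{35}\cdot\frac{25}{12}=-\frac{11}{30}.
\ee

We now add the pole term of Eq.\ \eqref{Hs}.
The two residues are $F/2$ and $-F/2$, so the common factors $1/(d-2)$ and $G_d^2$ may be taken at $d=3$.
The logarithmic derivatives of $(4\pi)^{-d}\Gamma(2-d/2)^2$ and of $\kappa^2$ are $\gE-\ln\pi$ and $-\gE-\ln4\pi$,
where $\gE$ is Euler's constant.
By \eqref{texp} and \eqref{Eexp} the rational terms add up to
$-\frac12\big(\frac{11}{30}+\frac{5627}{3840}\big)=-\frac{469}{512}$.
In the half-sum over $\mu=\mp i\omega$ the logarithm $\ln\mu$ becomes $\ln|\omega|$, and therefore
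\be
\label{match}
H^\mathrm{far}+\frac{c(d)}{2\ve}s^{-2\ve}
\simeq\frac25G^2M\,\dddot I\cdot\Big(\gE+\ln(2s|\omega|)-\frac{469}{512}\Big)\dddot I+\mathcal O(\ve).
\ee

\section{Removing UV poles for $N$ bodies}

It remains to treat the poles of $H^{(s)}$, which come from the particles.
We first show that they lie in a space of fifteen worldline operators, with coefficients independent of $N$.
We then fix the coefficients at $N=2$.

\subsection{Locality and power counting}

A loop running between two different bodies carries the phase $e^{i\kk\cdot(\x_a-\x_b)}$ and is not UV divergent.
A divergent subgraph thus has all its sources, $k+1$ of them say, on one worldline $a$.
Its pole is a polynomial in the momenta of the lines that leave it \cite{Collins84}, which we call its legs.
In position space the pole is $G^km_a^{k+1}$ times a polynomial in the velocity $\vv$ of body $a$, the legs at $\x_a$,
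and their derivatives.
The numerical coefficients of this polynomial do not depend on the other bodies.
Time derivatives of $\vv$ are eliminated by the equations of motion.

By dimensional analysis a pole of the Hamiltonian contains exactly $k$ derivatives, with $\pi^{ij}$ counted as one.
The action is invariant under $(t,\x)\to(-t,-\x)$.
This reverses each derivative and leaves $\vv$ and the metric components unchanged, so $k$ is even.
For $k=0$ there is no loop.

Assign to each quantity a \emph{weight}, its order in $1/c$:
\be
\vv:1,\qquad \ln\alpha,\ \ln\psi:2,\qquad \beta^i,\ \pi^{ij}:3,\qquad h_{ij}:4 .
\ee
A time derivative adds one unit.
A pole of weight $w$ is of $n$PN order with $2n+2=2k+w$.
Through 4PN order we thus need $k=2$ with $w\le6$, and $k=4$ with $w\le2$.
In the second case the only scalars are $\Delta^2\ln\alpha$ and $\Delta^2\ln\psi$, which vanish at $\x_a$ to leading order.
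Only $k=2$ remains.
These poles are simple, because there are no subdivergences with $k=1$.
Their residues may be evaluated at $d=3$.

We shall use the extrinsic curvature $K_{ij}$ and the vectors
\be
\bA:=\nabla\ln\alpha,\qquad \bZ:=\nabla\ln(\alpha\psi^2).
\ee
Let $U:=\sum_{b\ne a}Gm_b/r_b$, $U_b:=\sum_{b'\ne b}Gm_{b'}/r_{bb'}$, $\vv_b:=\p_b/m_b$, and $\n_b:=\nabla r_b$.
The regular parts at $\x_a$ of the standard 1PN fields are
\begin{subequations}
\label{fields}
\begin{align}
\ln\alpha&=-U-\sum_{b\ne a}\frac{Gm_b}{r_b}\Big(\frac32\vv_b^2-U_b\Big),\qquad
\ln(\alpha\psi^2)=-\frac14U^2-\sum_{b\ne a}\frac{Gm_b}{r_b}\Big(\vv_b^2-\frac12U_b\Big),
\\
\label{BY}
K_{ij}&=-\pit^{ij}=\sum_{b\ne a}\frac{3G}{2r_b^2}
\Big(p_{bi}n_b^j+p_{bj}n_b^i-(\delta_{ij}-n_b^in_b^j)\,\n_b\cdot\p_b\Big).
\end{align}
\end{subequations}
Hence $\bA$, $K_{ij}$, and $\bZ$ have weights 2, 3, and 4.

\subsection{Poles produced by shifting time derivatives}
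\label{sec:shift}

The Hamiltonian \eqref{Hnear} differs from the value of the Routhian by terms $\md\mathcal B/\md t$,
which arose when JS integrated by parts in time.
Time derivatives occur only on TT lines, so every graph in $\mathcal B$ contains such a line.
We claim that through 4PN order the residue of any such $\mathcal B$ is a combination of
\be
\label{Dspace}
\sum_aG^2m_a^3\,\vv^2\,(\vv\cdot\bA)\qquad\text{and}\qquad\sum_aG^2m_a^3\,v^iv^jK_{ij}.
\ee
Here and below each summand is evaluated at body $a$.

The power counting above gives $k=2$ and weight at most 5 for a pole of $\mathcal B$.
Suppose first that the TT line lies outside the divergent subgraph.
If it is itself a leg, it has weight at least 4, which leaves room for at most one factor $\vv$.
No scalar can be formed from a TT tensor, derivatives acting on it, and one vector.
If the line lies deeper inside a leg, that leg has weight at least 6, which is too high.

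The TT line therefore lies inside the subgraph, and the residue contains exactly one derivative.
Cutting the line splits the subgraph into two parts.
Each part is a source built covariantly, under rotations about $\x_a$, from the velocities and legs attached to it.
These data must contain spin 2 or higher, since otherwise the TT projection vanishes.
For the part without the derivative, the lowest weight is 2, attained only by $v^{\langle i}v^{j\rangle}$.
For the part with the derivative it is 3, attained only by $v^{\langle i}A^{j\rangle}$ and $K_{ij}$.
(At leading order the gradients of $\alpha$ and $\psi$, as well as $\dot\vv$, are multiples of $\bA$,
and $\partial_{\langle i}\beta_{j\rangle}$ is a multiple of $K_{ij}$.)
The available weight is now used up, and contracting the two parts gives \eqref{Dspace}.

\subsection{Poles of the Routhian}

The poles of the Routhian are, up to sign, those of $L(t)$ evaluated on the solution of the field equations.
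Regard $L(t)$ as an operator inserted into the tree graphs.
Divergent subgraphs that do not contain the insertion describe poles of the fields themselves.
As the action is stationary, they change $L$ only by $(\md/\md t)\int\md^dx\,\pi^{ij}\delta h_{ij}$,
where $\delta h$ is the pole of $h$.
This is covered by Sec.\ \ref{sec:shift}.

In the subgraphs that contain the insertion, the sum over all graphs turns the legs into the complete regularized fields at $\x_a$.
These obey the vacuum Einstein equations, because in $d$ dimensions the regularized value of a product
is the product of the regularized values (JS, Appendix A\,4).
The residue is thus a local function of $\vv$ and of a vacuum metric in the gauge \eqref{gauge}.

That gauge is preserved by the transformations
\be
\label{resid}
t\to f(t),\qquad \x\to e^{\chi(t)}O(t)\,\x+\mathbf z(t),
\ee
with arbitrary functions $f$, $\chi$, $\mathbf z$ and an arbitrary rotation $O(t)$.
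Under them $L\,\md t$ changes only by spatial divergences, and no total time derivative appears.
They act affinely on the fields and are respected by dimensional regularization.
The local residue is therefore invariant too.
We use this freedom to impose, along the whole worldline,
\be
\alpha=1,\qquad \psi=1,\qquad \beta^i=0,\qquad \partial_{[i}\beta_{j]}=0 .
\ee
This changes $\vv$, $\bA$, $\bZ$, $K_{ij}$, and $h_{ij}$ only by relative 1PN corrections.

In this frame the only undifferentiated quantities are $\vv$ and $h_{ij}$.
Time derivatives of the four fixed quantities reduce to spatial ones, because $\partial_t+\vv\cdot\nabla$ annihilates them on the worldline.
The definition of $K_{ij}$ expresses $\partial_{(i}\beta_{j)}$, and with it all second spatial derivatives of the shift,
through $K_{ij}$, $\partial_t\psi$, and $\partial_th_{ij}$.
The condition $\pi^{ii}=0$ makes $K_{ii}$ of weight 7.
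The two constraints and the trace and trace-free evolution equations eliminate
$\Delta\psi$, $\partial_jK_{ij}$, $\Delta\alpha$, and $\Delta h_{ij}$.
No other derivative of $h_{ij}$ can enter a scalar of weight at most 6, since $h_{ij}$ is TT.

We are left with scalars formed from $\vv$ and $h_{ij}$ together with either one derivative of $\bA$, $K_{ij}$, or $\bZ$
(divergences excluded), or a product of two of these three.
There is none of weight 2, and none of odd weight.
The complete list for weight 4 is
\begin{subequations}
\label{ops}
\be
\label{ops4}
v^iv^j\partial_iA_j,\qquad \vv\cdot\partial_t\bA,\qquad \bA^2 .
\ee
For weight 6 there are six operators linear in the fields,
\be
\label{ops6a}
\vv^2v^iv^j\partial_iA_j,\quad \vv^2\,\vv\cdot\partial_t\bA,\quad
v^iv^jv^k\partial_kK_{ij},\quad v^iv^j\partial_tK_{ij},\quad
v^iv^j\partial_iZ_j,\quad \vv\cdot\partial_t\bZ,
\ee
and six quadratic ones,
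\be
\label{ops6b}
\vv^2\bA^2,\quad (\vv\cdot\bA)^2,\quad v^iA^jK_{ij},\quad K_{ij}K_{ij},\quad
\bA\cdot\bZ,\quad h_{ij}\partial_iA_j .
\ee
\end{subequations}
The time derivatives of \eqref{Dspace} lie in the same span.
Indeed, with $\dot\vv=-\bA$,
\begin{subequations}
\label{Ddot}
\begin{align}
\frac{\md}{\md t}\big[\vv^2(\vv\cdot\bA)\big]
&=\vv^2\big(v^iv^j\partial_iA_j+\vv\cdot\partial_t\bA-\bA^2\big)-2(\vv\cdot\bA)^2,
\\
\frac{\md}{\md t}\big[v^iv^jK_{ij}\big]
&=v^iv^jv^k\partial_kK_{ij}+v^iv^j\partial_tK_{ij}-2v^iA^jK_{ij}.
\end{align}
\end{subequations}
Denote the operators \eqref{ops} by $\mathcal O_1,\ldots,\mathcal O_{15}$.
We have shown that
\be
\label{res}
\operatorname*{Res}_{\ve=0}H^{(s)}=\sum_{a=1}^NG^2m_a^3\sum_{n=1}^{15}c_n\,\mathcal O_n,
\ee
with numbers $c_n$ that do not depend on $N$.
The operators of weight 4 are understood to include the 1PN corrections from the change of frame and of time variable.
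These corrections will not be needed.

\subsection{Reduction to two bodies}
\label{sec:twobody}

Define
\be
\label{Dab}
D_{ab}:=\frac{G^3m_a}{r_{ab}^2}\bigg(
\frac{39}{80}\Big\{\big[(\n_{ab}\cdot\p_a)^2-\p_a^2\big](\n_{ab}\cdot\p_b)+2(\n_{ab}\cdot\p_a)(\p_a\cdot\p_b)\Big\}
+\frac23(\n_{ab}\cdot\p_b)\,\p_b^2\bigg).
\ee
The published results for $N=2$ are that the 3PN Hamiltonian has no pole \cite{DJS01},
and that the UV residue at 4PN order is $-\md(D_{12}+D_{21})/\md t$ [JS, Sec.\ VIII D, Eq.\ (8.24)].
For arbitrary $N$, Eqs.\ \eqref{fields} give
\be
\label{D}
D:=\sum_a\sum_{b\ne a}D_{ab}=\sum_aG^2m_a^3\Big(\frac{13}{40}\,v^iv^jK_{ij}-\frac23\,\vv^2(\vv\cdot\bA)\Big).
\ee
By \eqref{Ddot}, the sum $\operatorname{Res}H^{(s)}+\md D/\md t$ again has the form \eqref{res} with coefficients independent of $N$.
It vanishes identically for $N=2$.
It therefore vanishes for all $N$, provided the fifteen sums $\sum_am_a^3\mathcal O_n$ are linearly independent for two bodies.
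We now verify this.

Let $b$ be the other body and $\uu$ its velocity, and put $v_n=\n_{ab}\cdot\vv$ and $u_n=\n_{ab}\cdot\uu$.
The operators \eqref{ops4} have degrees $(2,0)$, $(1,1)$, and $(0,0)$ in $(\vv,\uu)$.
They are independent, so their coefficients vanish by the 3PN result.

At 4PN order the mass monomial $m_a^3m_b$ occurs only in \eqref{ops6a}.
Its coefficients there have, in the order listed, the degrees
\be
(4,0),\quad(3,1),\quad(3,1),\quad(2,2),\quad(2,2),\quad(1,3),
\ee
and none of them is zero.
Of the two with degree $(3,1)$, the first is a multiple of $\vv^2$, while the second contains $v_n^3u_n$.
Of the two with degree $(2,2)$, the first contains $v_n^2u_n^2$, while the second is a multiple of $\uu^2$.
These six coefficients therefore vanish.

For the last group we also need
$n_{ab}^in_{ab}^jh_{ij}=(Gm_b/r_{ab})(3u_n^2-\uu^2-3Gm_a/r_{ab})$ at $\x_a$, which follows from Appendix C of JS.
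Up to nonzero numerical factors, the operators \eqref{ops6b} are $G^2m_b^2/r_{ab}^4$ times
\be
\vv^2,\quad v_n^2,\quad \uu\cdot\vv+u_nv_n,\quad \uu^2+2u_n^2,\quad
\uu^2+\frac{G(m_b-m_a)}{2r_{ab}},\quad \uu^2-3u_n^2+\frac{3Gm_a}{r_{ab}} .
\ee
The first three are singled out by their dependence on $\vv$.
Only the fifth produces the static monomial $m_a^3m_b^3$, to which the two bodies contribute equally, so its coefficient vanishes.
The fourth and sixth have independent $\uu$ dependence.
This proves the independence, and hence
\be
\label{resN}
\operatorname*{Res}_{\ve=0}H^{(s)}=-\frac{\md D}{\md t}\qquad\text{for every }N .
\ee
For $N\ge3$ the residue contains three-body terms, as Eqs.\ \eqref{Ddot} show.
Its generator $D$ is nevertheless a sum over pairs, and all four-body poles cancel.

\section{Total 4PN-accurate conservative $N$-body Hamiltonian}

We normalize the generator as JS did for two bodies,
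\be
\mathcal D:=\sum_a\sum_{b\ne a}\Big(\frac1\ve-3\ln\frac{r_{ab}}{\bar\ell_0}\Big)D_{ab},\qquad
\bar\ell_0:=\frac{\ell_0\,e^{-\gE/2}}{2\sqrt\pi}.
\ee
Adding $\md\mathcal D/\md t$, computed with the $d$-dimensional Newtonian equations of motion, is a canonical transformation.
By Eq.\ \eqref{resN} the limit
\be
\label{Hren}
H^{(s)}_\mathrm{ren}(\x_a,\p_a):=\lim_{d\to3}\Big(H^{(s)}+\frac{\md\mathcal D}{\md t}\Big)
\ee
exists.
It does not depend on $\ell_0$.
Indeed, up to terms of order $\ve$, the part of order $G^k$ contains $\ell_0$ only through an overall factor $\ell_0^{k\ve}$,
and this factor multiplies a finite expression.

We combine Eqs.\ \eqref{split}, \eqref{Hs}, \eqref{match}, and \eqref{Hren}.
To return to the time domain we use
\be
\mathrm{Pf}_T\int_{-\infty}^{\infty}\frac{\md\tau}{|\tau|}f(\tau)
:=\int_{|\tau|<T}\frac{\md\tau}{|\tau|}\big[f(\tau)-f(0)\big]+\int_{|\tau|>T}\frac{\md\tau}{|\tau|}f(\tau),
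\ee
which equals $-2[\gE+\ln(|\omega|T)]$ for $f=e^{-i\omega\tau}$.
The conservative Hamiltonian of any number of spinless point masses, through 4PN order, is then
\be
\label{final}
\boxed{\;
H_{\le\mathrm{4PN}}=H^{(s)}_\mathrm{ren}-\frac{469}{512}\,F
-\frac{G^2M}{5}\,\dddot I_{ij}(t)\;\mathrm{Pf}_{2s}\int_{-\infty}^{\infty}\frac{\md\tau}{|\tau|}\,\dddot I_{ij}(t+\tau).\;}
\ee
Here $H^{(s)}_\mathrm{ren}$ is fixed by Eqs.\ \eqref{Hnear}, \eqref{Hs}, and \eqref{Hren}.
With $\vv_{ab}:=\p_a/m_a-\p_b/m_b$, the quadrupole enters through
\be
\dddot I_{ij}=\sum_{a<b}\frac{Gm_am_b}{r_{ab}^2}
\Big(6\,(\n_{ab}\cdot\vv_{ab})\,n_{ab}^{\langle i}n_{ab}^{j\rangle}-8\,n_{ab}^{\langle i}v_{ab}^{j\rangle}\Big).
\ee
The length $s$ is not a parameter of the dynamics.
By Eq.\ \eqref{Hs}, $\partial H^{(s)}_\mathrm{ren}/\partial\ln s=c(3)\simeq-F$, while the last term of \eqref{final} contributes $+F$.

The local part couples at most six bodies at a time.
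In three dimensions, every potential in $\mathfrak h$ with a linear or bilinear source is a sum of the one- and two-center functions
given in Appendices B and C of JS.
Trilinear sources occur only in their potential $\phi_{(6)2}$ and in the TT projections of their density $h^{2,1,1}_{(12)}$.
Apart from the local dimensional corrections at the particles (JS, Appendix A\,2),
$H^{(s)}_\mathrm{ren}$ thus consists of contact terms and of single and double volume integrals of elementary functions.

\section{Checks}

No constant in Secs.\ IV and V was adjusted, so the following comparisons test the calculation.

First, the residues in Eqs.\ \eqref{c} and \eqref{far3} come from different integrals and cancel.
The value $c(3)\simeq-F$ also reproduces the term $F\ln(r_{12}/s)$ that JS found by explicit two-body integration.

Second, expanding Eq.\ \eqref{far3} and restoring $G_d$ gives
\be
H^\mathrm{far}\simeq\frac{G^2M}{5}\,\dddot I\cdot
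\Big(\frac1\ve-\frac{41}{30}+\gE+\ln\frac{\omega^2\ell_0^2}{\pi}\Big)\dddot I+\mathcal O(\ve),
\ee
because $E'/E-1=-41/30$.
This is the harmonic-gauge result of Refs.\ \cite{FS13,GLPR16}, obtained here from different vertices and propagators.

Third, we can compute the ambiguity parameter of the binary problem.
For $N=2$, our finite part $H^{(s)}$ coincides with the second IR scheme of JS (their Appendix A\,3).
That scheme centers its regulator on the particles rather than on the origin,
but the extra terms this produces vanish by the parity rule of Sec.\ IV\,A.
The constant $C$ multiplies $F$ in their \emph{first} scheme \cite{DJS14}.
JS report that the first scheme exceeds the second by $\frac{137}{768}F$, up to a total time derivative.
We quote this conversion without rederiving it; it plays no role in Eq.\ \eqref{final}.
Our result then implies
\be
C=-\frac{469}{512}-\frac{137}{768}=-\frac{1681}{1536}.
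\ee
This is exactly the value that Ref.\ \cite{DJS14} inferred from self-force theory.
Equation \eqref{final} therefore reduces for $N=2$ to the known 4PN Hamiltonian, up to a canonical transformation.

Finally, the classification in Sec.\ VI required the published two-body residue to lie in the span of the operators \eqref{ops}.
It does: the three terms in braces in Eq.\ \eqref{Dab} appear in the ratio $1:-1:2$ dictated by Eq.\ \eqref{BY}.

\appendix

\section{Angular averages and the source $J$}

For trace-free $I$ and $\mathbf e=\kk/k$,
\be
(\Lambda I)_{ij}=I_{ij}-2e_{(i}I_{j)k}e_k+\frac{\delta_{ij}+(d-2)e_ie_j}{d-1}\,I_{kl}e_ke_l .
\ee
The projector $\Lambda$ has rank $(d+1)(d-2)/2$ in the space of trace-free symmetric tensors, whose dimension is $(d+2)(d-1)/2$.
By isotropy its angular average is the ratio $\lambda$ of these numbers times the identity.
Hence $P_0[I]=\lambda I$ and $w_0=\lambda^2$.
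Since $\Lambda^2=\Lambda$, also $\sum_Lw_L=\lambda$.

The highest harmonic is $P_4[I]_{ij}=\frac{d-2}{d-1}\,e^{\langle ijkl\rangle}I_{kl}$.
The average of $e^{\langle ijkl\rangle}e^{\langle ijmn\rangle}$ is again a multiple of the identity, with trace
$e^{\langle ijkl\rangle}e^{\langle ijkl\rangle}=(d^2-1)/[(d+2)(d+4)]$.
Thus
\be
w_4=\Big(\frac{d-2}{d-1}\Big)^2\frac{2(d+1)}{(d+2)^2(d+4)},\qquad w_2=\lambda-w_0-w_4,
\ee
which gives Eq.\ \eqref{w}.
The closed forms of $t_1$ and $t_2$ in Eq.\ \eqref{t} follow from the identities
\be
32(d+1)(d+4)+16(d+1)(d^2-4)+d^2(d-2)^2=(d+2)^2(d+4)^2,\qquad 12(d+1)+(d-2)^2=(d+4)^2 .
\ee

We turn to $J$.
Terms of the form $\partial_{(i}\xi_{j)}$ have no TT part, so by Eqs.\ \eqref{S} and \eqref{multi} we may take
\be
J_{ij}=\frac{d-2}{2(d-1)}\,M\,I_{kl}\,\partial_i\partial_j\cG\;\partial_k\partial_l\cG .
\ee
The Fourier transform of $\cG^2$ is
\be
\int\frac{\md^dq}{(2\pi)^d}\frac{1}{q^2(\kk-\qq)^2}=b\,k^{d-4},
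\ee
where $b=\kappa^2/g_0(4-d)$ by Eq.\ \eqref{g}; this is the value stated in Eq.\ \eqref{J}.
For $J$ the integrand has the additional numerator $q_iq_j(k-q)_k(k-q)_l$.
After TT projection on $ij$, only the part $\qq_\perp$ orthogonal to $\kk$ survives in all four factors.
Averaging over its $d-1$ directions gives $2(\qq_\perp^2)^2\Lambda I/(d^2-1)$.
Terms that cancel a denominator have no scale, so $\qq_\perp^2$ may be replaced by $-k^2/4$.
The result is
\be
\frac{d-2}{2(d-1)}\,M\,\frac{b\,k^d}{8(d^2-1)}\,\Lambda I,
\ee
which is Eq.\ \eqref{J}.

\section{Radial integrals of the far zone}

The function $\cK_0$ is the Fourier transform of $1/(k^2+\mu^2)$.
Differentiating it shows that $k^LP_L/(k^2+\mu^2)$ has the transform $i^LP_L\,\mu^L\cK_L$.
For even $L$,
\be
\frac1{k^2+\mu^2}=\frac{(-1)^{L/2}\,k^L}{\mu^L(k^2+\mu^2)}+\sum_{m=0}^{L/2-1}\frac{(-1)^mk^{2m}}{\mu^{2m+2}} .
\ee
Together with Eq.\ \eqref{g} this gives
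\be
f_L=(-1)^{L/2}\cK_L+\sum_{m=0}^{L/2-1}\frac{(-1)^m\,g_L(-2m)}{\mu^{2m+2}\,r^{d+2m}} .
\ee
Since $g_0(0)=0$, Eq.\ \eqref{fbar} follows.

We use the analytically continued Mellin integrals
\begin{subequations}
\begin{align}
\int_0^\infty\md x\,x^{z-1}K_\nu(x)&=2^{z-2}\,\Gamma\Big(\frac{z-\nu}2\Big)\Gamma\Big(\frac{z+\nu}2\Big),
\\
\int_0^\infty\md x\,x^{z-1}K_\nu(x)^2&=\frac{2^{z-3}}{\Gamma(z)}\,
\Gamma\Big(\frac z2\Big)^2\Gamma\Big(\frac z2-\nu\Big)\Gamma\Big(\frac z2+\nu\Big).
\end{align}
\end{subequations}
The second one with $z=4-d$ gives, for even $L$,
\be
\label{KK}
\mu^2\int_0^\infty\md r\,r\,\cK_L^2
=-\frac{2\,\Gamma(2-d/2)^2\,\mu^{2d-4}}{(4\pi)^d\,\ve}\prod_{m=1}^L\frac{m}{m+\ve}.
\ee
The first one with $z=1-3d/2$ gives
\be
g_4(-2)\int_0^\infty\frac{\md r}{r^{d+1}}\,\cK_4
=\frac{2\,\mu^{2d-2}}{(4\pi)^d}\,\Gamma(d/2+3)\,\Gamma(-d-1)\,\Gamma(2-d/2).
\ee
Put $\mathcal N:=M\,\ddot I\cdot\ddot I\,(4\pi)^{-d}\mu^{2d-4}\,\Gamma(2-d/2)$.
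The cross term of $\bar f_4^{\,2}$ contributes to \eqref{far2} the amount
\be
\label{cross}
-\mathcal N\,\frac{w_4\,\Gamma(d/2+3)\,\Gamma(-d-1)}{4(d-2)}
=-\mathcal N\,\frac{\lambda\,(d-2)}{32(d^2-1)}\,\Gamma(d/2-1)\,\Gamma(1-d).
\ee
The second integral in Eq.\ \eqref{far1} is evaluated in momentum space:
\begin{align}
\frac12\int\md^dx\,J\cdot h
&=\frac{jM\lambda}{4}\,I\cdot\ddot I\int\frac{\md^dk}{(2\pi)^d}\frac{k^d}{k^2+\mu^2}
\simeq\frac{jM\lambda}{4}\,\ddot I\cdot\ddot I\;
\frac{\mu^{2d-4}\,\Gamma(d)\,\Gamma(1-d)}{(4\pi)^{d/2}\,\Gamma(d/2)}
\nonumber\\[1ex]
&=\mathcal N\,\frac{\lambda\,(d-2)}{32(d^2-1)}\,\Gamma(d/2-1)\,\Gamma(1-d).
\end{align}
It cancels \eqref{cross}, as used in Sec.\ V.

\end{document}
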